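\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Q}{\mathbb Q}
\renewcommand{\P}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\ind}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\cp}{cap}
\DeclareMathOperator{\dv}{div}

\title{Brownian limit of a tracer motion in a steady incompressible flow with no small parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

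\begin{document}
\maketitle

\begin{abstract}
A tracer with no molecular diffusivity moves in a steady, divergence free field in $\R^d$, $d\ge3$, made of independent random cells. We assume a non-degeneracy condition on a single cell and a non-zero mean velocity, which may be arbitrarily small compared with the fluctuations. We prove that every unbounded trajectory has, almost surely, the same asymptotic velocity, and that its transversal displacement satisfies the invariance principle.
\end{abstract}

\section{Introduction}

The position of a passive tracer in a random incompressible flow solves
\begin{equation}\label{ode}
\frac{dx(t)}{dt}=V(t,x(t)),\qquad \nabla_x\cdot V=0 .
\end{equation}
The basic problem, going back to Taylor \cite{T}, is to find the law of $x(t)$ for large $t$.

The classical limit theorems rely on molecular diffusion (see \cite{KLO}), on decorrelation of the field in time (see \cite{KoP}), or on a small parameter. For a weak, time dependent field the limit can be a Brownian motion \cite{Kh}, a fractional Brownian motion \cite{FK} or, as Komorowski and Talarczyk \cite{KT} have shown, a process of Rosenblatt type. For a steady field $v+\eps F(x)$, with $v\ne0$ and $F$ mixing, Kesten and Papanicolaou \cite{KP} obtained a Brownian limit as $\eps\to0$, on the time scale $\eps^{-2}$. Slowly decorrelating $F$ are considered in \cite{KR}.

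One would like to know what remains of the theorem of \cite{KP} for a fixed steady field whose fluctuations are not small compared with its mean. The tracer can then travel upstream and return many times to places it has visited, where its motion is no longer random. It can also be trapped forever. The same difficulty appears for deterministic walks in a random environment and for the random Lorentz gas, see \cite{AL,DL}. Central limit theorems are known for one dimensional models with a drift \cite{SS,DK}, and diffusive behaviour up to long finite times is known for the dilute mirror model \cite{EGH}. For uniformly elliptic random walks in an i.i.d.\ environment, directional transience has recently been shown to imply ballisticity and Sznitman's condition (T), see \cite{OAI,LG}. These results concern Markov chains and do not apply to \eqref{ode}.

Here we prove an invariance principle for a class of steady flows in any dimension $d\ge3$, with any non-zero mean and any strength of the disorder, see Theorem \ref{main}. The fields are periodic flows perturbed by independent random eddies, which may be Gaussian, see Proposition \ref{gauss}. We assume no hyperbolicity and nothing about repeated visits to a cell. The proof also gives the full invariance principle for a Lorentz lattice gas with an arbitrarily weak bias, see Corollary \ref{gas}. We know of no earlier result of this kind in which long upstream excursions are not ruled out by a hypothesis.

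Regeneration times, in the manner of Sznitman and Zerner \cite{SZ}, are easy to construct for our fields. Stationarity of the Lagrangian process \cite{PS} gives their first moment. The problem is to get more. We measure the set of cells visited by the tracer by a capacity, namely the flux of those escaping trajectories of an independent field which meet this set. By incompressibility, each increase of the capacity gives the tracer a proportional chance to leave along such a trajectory, see Lemma \ref{key}. An upstream excursion has to gain capacity, unless it is screened by the earlier path, and a screen needs a large capacity itself. In $d=3$ the resulting estimates are critical and we have to run the argument twice. The capacity is modelled on the last exit decomposition for random walks \cite{La} and on random interlacements \cite{Sz}. We also use Nummelin's splitting \cite{N} and Khasminskii's argument for exponential moments.

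Section \ref{s2} contains the assumptions and the main result. Section \ref{s3} describes the renewal structure of trajectories. The main result is proved in Section \ref{s4}, and the Gaussian examples are treated in Section \ref{s5}.

\section{Preliminaries and formulation of the main result}\label{s2}

\subsection{Notation}

We fix $d\ge3$ and let $\Box=[0,1]^d$. The cell $z+\Box$ is identified with the site $z\in\Z^d$. We call $h(z):=z\cdot e_1$ the \emph{level} of $z$ and set $\Lambda_k:=\{z\in\Z^d:|h(z)|\le k\}$. The letters $c,C$ stand for positive constants that depend only on the law of the field. Numbered constants keep their values.

\subsection{The velocity field}

Let
\begin{equation}\label{V}
V(x)=V_0(x)+\sum_{z\in\Z^d}\xi_z(x-z).
\end{equation}
The field $V_0$ is deterministic and $\Z^d$-periodic. The fields $\xi_z$ are i.i.d.\ and supported in the interior of $\Box$. All of them are $C^1$ and divergence free. The average of $V$ over any cell equals $v:=\int_\Box V_0\,dx$.

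Let $\Sigma\subset\R^d/\Z^d$ consist of the points $\sigma$ that lie in the interior of a face $\{x_j=0\}$ and satisfy $V_{0,j}(\sigma)\neq0$. For such a point put
\[
\Delta(\sigma):=\operatorname{sgn}(V_{0,j}(\sigma))\,e_j,\qquad
m(d\sigma):=\Phi^{-1}|V_{0,j}(\sigma)|\,d\sigma ,
\]
where the constant $\Phi$ makes $m$ a probability measure. Then $v=\Phi\int\Delta\,dm$.

The set $\Sigma$ parametrizes both the entrances to a cell and the exits from it. We recall some standard consequences of Sard's theorem and of the conservation of volume. Almost every trajectory meets the faces only at points of $\Sigma$. The map $F_z$ that sends the entrance to the cell $z$ to the corresponding exit is, modulo null sets, an $m$-preserving bijection of $\Sigma$. Let $t_z(\sigma)$ be the duration of the passage that ends at $\sigma$. On the part of the cell swept by all the passages, the Lebesgue measure equals
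\begin{equation}\label{vol}
\Phi\,m(d\sigma)\,dt,\qquad 0<t<t_z(\sigma).
\end{equation}
Almost all the other points stay in the cell forever.

We make two assumptions.
\begin{itemize}
\item[(V1)] $v\ne0$, and $\Delta$ takes all the values $\pm e_1,\dots,\pm e_d$.
\item[(V2)] There is $\kappa>0$ such that, for $\sigma$ of law $m$ and independent of $\xi_0$, the law of $(\sigma,F_0\sigma)$ dominates $\kappa\,m\otimes m$.
\end{itemize}
Condition (V2) concerns one passage through one cell, averaged over the field. It persists if the law of $\xi_0$ is mixed with any other law. Thus all but a small fraction of the cells may be arbitrary.

\subsection{Statement of the main result}

Let $x(t)$ solve \eqref{ode} with the field \eqref{V}, and let $x(0)$ be uniform on $\Box$ and independent of $V$. Denote by $\mathcal U$ the event that $\{x(t):t\ge0\}$ is unbounded, and by $\theta$ its probability. Let $\Pi$ be the orthogonal projection onto $v^\perp$.

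\begin{thm}\label{main}
Suppose that $d\ge3$ and that (V1) and (V2) hold. Then:
\begin{itemize}
\item[a)] $\theta>0$, and $\lim_{t\to\infty}x(t)/t=v/\theta$ a.s.\ on $\mathcal U$.
\item[b)] Conditionally on $\mathcal U$, the processes $\big(\eps\,\Pi x(t/\eps^2)\big)_{t\ge0}$ converge in law in $C([0,\infty);v^\perp)$, as $\eps\to0$, to a centred Brownian motion with a non-degenerate covariance.
\end{itemize}
\end{thm}

The proof occupies Section \ref{s4}.

\begin{remark}
The laws in the theorem are averaged over the field. We make no claim about the fluctuations along $v$. They depend on the time spent near trapped regions, which (V2) does not control. The case $v=0$ remains open. So does the case of fields that are stationary under all translations, since we use the fact that the flux through the faces is deterministic.
\end{remark}

We now give examples. Let $B$ be the open ball of radius $2/5$ concentric with $\Box$. We say that $V_0$ \emph{feeds} $B$ if there are compact sets $\Gamma_-,\Gamma_+\subset\partial B$ with the following properties. The field $V_0$ points strictly inwards on $\Gamma_-$ and strictly outwards on $\Gamma_+$. Every trajectory of $V_0$ that enters $\Box$ through $\Sigma$ meets $\bar B$ before it leaves $\Box$, and does so first at a point of $\Gamma_-$. The same holds for $-V_0$ and $\Gamma_+$.

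\begin{proposition}\label{gauss}
a) Let $V_0$ be smooth and feed $B$. Let $\xi_0$ be a centred Gaussian $C^1$ field, divergence free and supported in $\bar B$. Suppose that its Cameron--Martin space contains $\dv\psi$ for every smooth antisymmetric matrix field $\psi$ compactly supported in $B$. Then (V2) holds.

b) For every $v\ne0$ there is a smooth $V_0$ with mean $v$ that feeds $B$ and satisfies (V1).
\end{proposition}

For instance, one can take $\xi_0=\lambda\dv(\chi\Psi)$ with any $\lambda>0$. Here $\chi\ge0$ is smooth and positive exactly on $B$. The matrix $\Psi$ is antisymmetric, and its entries above the diagonal are independent stationary Gaussian fields with spectral density $(1+|k|^2)^{-s}$, $s>d/2+2$.

\section{An interlude on the renewal structure}\label{s3}

After a symmetry of the lattice we may assume that $v\cdot e_1>0$.

\subsection{The sequence of visited cells}

Let $Z_n$ be the $n$-th cell visited and $\sigma_n$ the exit from it, so that
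\begin{equation}\label{walk}
Z_{n+1}=Z_n+\Delta(\sigma_n),\qquad \sigma_{n+1}=F_{Z_{n+1}}\sigma_n,\qquad n\in\Z .
\end{equation}
Let $\mathfrak r\le1$ be the density of $\kappa\,m\otimes m$ with respect to the law in (V2). Attach to the cells independent variables $\eta_z$, uniform on $[0,1]$. The time $n$ is \emph{marked} if $\eta_{Z_n}\le\mathfrak r(\sigma_{n-1},\sigma_n)$.

Under $\P_z$ we let $Z_0=z$ and take $\sigma_0$ of law $m$, independent of $(\xi_y,\eta_y)_{y\in\Z^d}$. We write $\P=\P_0$. Since the maps $F_y$ preserve $m$, the measure $\sum_z\P_z$ is invariant under the time shifts $\Theta_n$. Hence translation invariant functionals of the orbit are stationary under $\P$. The reversed orbit $(Z_{-n},\sigma_{-n-1})$ solves \eqref{walk} with $-\Delta$ and $F_z^{-1}$, and has the same marks. All that we prove applies to it as well, with $-h$ in place of $h$.

For $n\ge1$ put $S_n:=\{Z_0,\dots,Z_{n-1}\}$. Let $\cF_n$ be generated by $\sigma_0$ and $(\xi_{Z_l},\eta_{Z_l})$, $0\le l<n$. Then $Z_n$ and $\sigma_{n-1}$ are $\cF_n$-measurable. Let $T(k):=\inf\{n\ge0:h(Z_n)=k\}$.

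\begin{lemma}\label{fresh}
On $\{Z_n\notin S_n\}$, conditionally on $\cF_n$, the time $n$ is marked with probability $\kappa$. Given that it is marked, the subsequent orbit, up to its first return to $S_{n+1}$, has the same law as under $\P_{Z_n}$.
\end{lemma}
\begin{proof}
Given $\cF_n$, the cells outside $S_n$ are i.i.d. By the definition of $\mathfrak r$, the conditional probability that $n$ is marked and $\sigma_n\in A$ equals $\kappa m(A)$. Until its return the orbit uses only $\sigma_n$ and the cells outside $S_{n+1}$.
\end{proof}

\subsection{Cut times}

Set
\[
\cE:=\Big\{\lim_{n\to\infty}h(Z_n)/n>0\Big\},\qquad
D:=\cE\cap\{h(Z_n)>h(Z_0)\text{ for all }n\ge1\}.
\]
Suppose that $n$ is marked and that the orbit shifted by $n$ lies in $D$. We call $n$ a \emph{regeneration} if $n\ge1$ and $h(Z_l)<h(Z_n)$ for $0\le l<n$. We call it a \emph{cut time} if this inequality holds for all integers $l<n$. In that case $Z_n$ is a \emph{cut point} and $h(Z_n)$ a \emph{cut level}. Let
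\[
p:=\P(D),\qquad c_0:=\P(0\text{ is a cut time}),\qquad \Q_x:=\P_x(\,\cdot\mid 0\text{ is a cut time}),\qquad \Q:=\Q_0 .
\]
We use $\Q_x$ also for the expectation. Under $\Q$ the cut times are $\dots<\tau_{-1}<\tau_0=0<\tau_1<\dots$. The $i$-th \emph{block} is the sequence $(\sigma_n)_{\tau_i\le n<\tau_{i+1}}$ with its marks.

\begin{lemma}\label{ren}
a) We have $p>0$. Almost surely on $\{\sup_{n\ge0}h(Z_n)=\infty\}$, the event $\cE$ holds and there are infinitely many regenerations.

b) We have $c_0>0$, and a.s.\ on $\cE$ the cut times are unbounded in both directions.

c) Under $\Q$ the collections $(\sigma_0,(\xi_z,\eta_z)_{h(z)>0})$ and $(\sigma_{-1},(\xi_z,\eta_z)_{h(z)<0})$ are independent. The forward orbit has the law $\P(\cdot\mid D)$, and the blocks are i.i.d. For translation invariant $\phi\ge0$,
\begin{equation}\label{kac}
\E[\phi;\cE]=c_0\,\Q\Big[\sum_{0\le n<\tau_1}\phi\circ\Theta_n\Big].
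\end{equation}
In particular $\Q[\tau_1]<\infty$.
\end{lemma}
\begin{proof}
a) By the ergodic theorem $h(Z_n)/n$ has a limit, whose mean is positive. Thus $\P(\cE)>0$. On $\cE$, the shift to the last time $n\ge0$ at which $h(Z_n)$ is minimal lies in $D$. Hence $p>0$ by stationarity. Let $l\ge k\ge1$. By Lemma \ref{fresh}, on $\{T(l)<\infty\}$ the conditional probability, given $\cF_{T(l)}$, of a regeneration at some level $\ge k$ is at least $\kappa p$. L\'evy's zero-one law gives the claim.

b) The forward and backward ergodic averages coincide. So on $\cE$ the levels $h(Z_n)$, $n<0$, are bounded above, and all high enough regenerations are cut times. Stationarity and the Poincar\'e recurrence theorem do the rest.

c) Given that $0$ is marked, $(\sigma_{-1},\sigma_0)$ has the law $m\otimes m$ and is independent of the cells other than $0$. The event $D$ depends only on the first collection. The event $\{h(Z_n)<0\text{ for all }n<0\}$ depends only on the second one. This gives the independence and the law of the forward orbit. The blocks are stationary, because an induced map preserves the conditioned measure. Those with $i\ge0$ are independent of those with $i<0$. Therefore they are i.i.d. Finally, \eqref{kac} is Kac's formula.
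\end{proof}

Applying part c) at a given time $n$, we see the following. Under $\P(\cdot\mid\cE)$, the orbit after the first positive cut time has the same law as under $\Q$, up to translation, and is independent of $(\xi_0,\sigma_0)$. Likewise, the blocks before the last negative cut time are i.i.d.\ and independent of the later part of the orbit.

\subsection{The flux of escaping orbits}

For a shift invariant event $\cA$ let
\[
\cG(\cA):=\sum_{h(z)=0}\P_z\big(\cA\cap\cE,\ h(Z_n)<0\text{ for all }n<0\big).
\]
This measure counts every escaping orbit once, at its first visit to level $0$. By the invariance of $\sum_z\P_z$, any other choice of the origin of time gives the same result. That is, if each orbit has at most one shift in an event $O$, then
\begin{equation}\label{mt}
\cG(\cA,\text{ some shift lies in }O)=\sum_z\P_z(\cA\cap\cE\cap O).
\end{equation}
In particular $\cG$ is translation invariant and
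\begin{equation}\label{palm}
\cG(\cA,\ x\text{ is a cut point})=c_0\Q_x(\cA).
\end{equation}
An orbit has at most one cut point on each level. Suppose that $\cA$ is also invariant under translations orthogonal to $e_1$. Summing \eqref{palm} over the position of a second cut point, we get
\begin{equation}\label{swap}
\Q_x(\cA,\ l\text{ is a cut level})=\Q_{le_1}(\cA,\ h(x)\text{ is a cut level})\le\Q_{le_1}(\cA).
\end{equation}
Let $I$ be a set of $L$ consecutive levels. Decomposing according to the last cut level below $I$ and using \eqref{swap}, we find that for all $x$
\begin{equation}\label{gap}
\Q_x(I\text{ contains no cut level})\le\omega_L:=\sum_{l>L}\Q(h(Z_{\tau_1})\ge l),\qquad \lim_{L\to\infty}\omega_L=0 .
\end{equation}

\subsection{The renewal function}

Let $U(y):=\Q(Z_{\tau_i}=y\text{ for some }i\ge0)$. The sum of $U$ over any level is at most $1$. For real $j\ge1$ define
\[
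U_j(y):=U(y)e^{-h(y)/j},\qquad G_j:=\sum_yU_j(y)^2,\qquad g_j:=\sum_{j/3\le h(y)\le 2j/3}U(y)^2 .
\]
The function $G_j$ is non-decreasing and $G_j\geq1$. If it is bounded, then $g_j\to0$.

\begin{lemma}\label{four}
We have $g_j\le C$, $G_{2j}\le G_j+C$ and $G_j\le C\log(2j)$. Moreover,
\begin{equation}\label{pot}
\sum_y\big(U_j(y)-U_j(y-x)\big)^2\le C\log(2+|x|),\qquad x\in\Z^d .
\end{equation}
\end{lemma}
\begin{proof}
Let $X=Z_{\tau_1}$ and $\varphi_j(k)=\Q[e^{{\rm i}k\cdot X-h(X)/j}]$, $k\in[-\pi,\pi]^d$. The Fourier transform of $U_j$ is $(1-\varphi_j)^{-1}$. By (V1) and Lemma \ref{fresh}, the blocks with the steps $(e_1)$ and $(e_1,\pm e_i,e_1)$, $i\ge2$, have positive probability. Therefore
\begin{equation}\label{re}
\operatorname{Re}(1-\varphi_j(k))\ge c(j^{-1}+|k|^2).
\end{equation}
Since $\Q|X|<\infty$, we have $\partial_{k_1}\operatorname{Im}\varphi_j\ge c$ in a neighbourhood of $0$ that does not depend on $j$. There we can use $\operatorname{Im}\varphi_j$ as a variable in place of $k_1$. Write $k'=(k_2,k_3)$, and $k''$ for the remaining coordinates. By \eqref{re},
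\begin{equation}\label{slice}
\int|1-\varphi_j(k)|^{-2}dk''\le C(j^{-1}+|k'|^2)^{-1}.
\end{equation}
On the set that defines $g_j$ we have $U\le C(U_{2j}-U_j)$. Also $|\varphi_{2j}-\varphi_j|\le C/j$. Parseval's identity, \eqref{re} and \eqref{slice} give
\[
g_j\le Cj^{-2}\int_{\R^2}(j^{-1}+|k'|^2)^{-3}dk'\le C .
\]
Summing over dyadic ranges of levels, we get
\[
G_{2j}-G_j\le\sum_yU(y)^2\,\frac{h(y)}j\,e^{-h(y)/j}\le C,
\]
and so $G_j\le C\log(2j)$.

For $x\ne0$, the sum in \eqref{pot} is a constant times $\int(1-\cos k\cdot x)|1-\varphi_j|^{-2}dk$. By \eqref{slice}, the region $|k'|\ge|x|^{-2}$ contributes at most $C\log(2+|x|)$. Elsewhere we use $1-\cos k\cdot x\le C|x|^2|1-\varphi_j|$. By \eqref{slice} and the Cauchy--Schwarz inequality, this part is at most $C|x|^2\int_{|k'|<|x|^{-2}}|k'|^{-1}dk'\le C$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s4}

\subsection{Outline of the proof}

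We first derive the theorem from several statements, which are proved in Sections \ref{pkey}--\ref{pblocks}.

\subsubsection{Reduction to an estimate of the blocks}

Let $N$ be the number of distinct sites among $Z_0,\dots,Z_{\tau_1}$.

\begin{thm}\label{blocks}
Almost surely outside $\cE$ the forward orbit visits finitely many sites. Moreover, $\Q[N^s]<\infty$ for every $s>0$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{vol}, on the event that the tracer leaves $\Box$, the field and the first exit have the density $\Phi t_0(\sigma_0)$ with respect to $\P$. By Theorem \ref{blocks}, $\mathcal U$ corresponds to $\cE$. Hence $\theta=\Phi\,\E[t_0(\sigma_0);\cE]>0$. The density depends only on $(\xi_0,\sigma_0)$. Thus, conditionally on $\mathcal U$, the motion after the first positive cut time has the same law as under $\Q$, up to translation. It suffices to argue under $\Q$.

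Let $X_i=Z_{\tau_{i+1}}-Z_{\tau_i}$ and $\mathsf t_i=\sum_{\tau_i<n\le\tau_{i+1}}t_{Z_n}(\sigma_n)$. The $X_i$ are i.i.d. By Lemma \ref{ren} c), the $\mathsf t_i$ are stationary and $1$-dependent. Outside $\cE$ the ergodic average of $\Delta(\sigma_n)$ vanishes, so $\E[\Delta(\sigma_0);\cE]=v/\Phi$. Now \eqref{kac} gives
\[
\Q[X_0]=\frac{v}{\Phi c_0},\qquad \Q[\mathsf t_0]=\frac{\theta}{\Phi c_0}.
\]
By Theorem \ref{blocks}, $X_0$ has finite variance, and the largest diameter of the first $n$ blocks is a.s.\ $o(\sqrt n)$. Part a) follows from the law of large numbers. The vectors $\Pi X_i$ are centred. Donsker's theorem and a random change of time give part b), with the covariance $\Q[\Pi X_0\otimes\Pi X_0]/\Q[\mathsf t_0]$. It is non-degenerate on $v^\perp$, because the possible values $e_1$, $2e_1\pm e_i$ of $X_0$ span $\R^d$.
\end{proof}

The proof of Theorem \ref{blocks} uses only \eqref{walk}, (V1) and (V2). It therefore applies to the following lattice gas. Let $\Sigma$ be a finite set with the uniform measure $m$, and let the $F_z$ be independent uniform permutations of $\Sigma$. Suppose that $\Delta:\Sigma\to\{\pm e_1,\dots,\pm e_d\}$ is onto and that $\bar\Delta:=\int\Delta\,dm\ne0$.

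\begin{corollary}\label{gas}
For this model the orbit is infinite with a probability $\theta>0$. Conditionally on this event, $\eps\big(Z_{\lfloor t/\eps^2\rfloor}-t\bar\Delta/(\theta\eps^2)\big)$ converges in law to a non-degenerate Brownian motion in $\R^d$.
\end{corollary}
\begin{proof}
An infinite orbit repeats no pair $(Z_n,\sigma_n)$, so $\tau_1\le|\Sigma|N$. By \eqref{kac} the vectors $X_i-(\tau_{i+1}-\tau_i)\bar\Delta/\theta$ are centred, and Donsker's theorem applies to them. The blocks $(e_1)$ and $(e_1,\pm e_i,e_1)$ show that their values span $\R^d$.
\end{proof}

\subsubsection{Capacity of the range}

A \emph{path} is a sequence $\gamma\in(\Z^d)^{\Z}$. Its past is $\gamma^-=(\gamma_n)_{n<0}$ and its future is $\gamma^+=(\gamma_n)_{n\ge0}$. For a shift invariant set of paths $\cA$ and $S\subset\Z^d$ let
\[
\cp_\cA(S):=\cG(\cA,\text{ the path meets }S).
\]
By \eqref{mt}, a single site has capacity at most $1$.

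Fix a translation covariant version $\pi(\gamma^+,\cdot)$ of the conditional law of the past given the future under $\P_{\gamma_0}$. For an integer $r\ge0$, let $W_r(\gamma)$ be the probability that a past drawn from $\pi(\gamma^+,\cdot)$ avoids the $r$ distinct sites most recently visited by $\gamma$ before time $0$. Thus $W_0=1$. Put
\[
M_r(\Lambda):=r+\sum_{n\in\Z}\ind_\Lambda(\gamma_n)W_r(\Theta_n\gamma),\qquad \rho_r:=\E[W_r;\cE].
\]

\begin{lemma}\label{key}
Let $\cA$ be a shift invariant set of paths on which $M_r(\Lambda)\le K$. Set
\[
a_n:=\ind_\Lambda(Z_n)\big(\cp_\cA(S_{n+1})-\cp_\cA(S_n)\big),\qquad n\ge1 .
\]
For stopping times $1\le\tau\le\tau'\le\infty$ we have
\begin{equation}\label{key1}
\E\Big[\sum_{\tau\le n<\tau'}a_n\Bigm|\cF_\tau\Big]\le\frac K\kappa\,\P(L\mid\cF_\tau).
\end{equation}
Here $L$ is an event on which, for some $n\in[\tau,\tau')$, we have $Z_n\in\Lambda$ and $(Z_{n+l})_{l\ge0}$ is the future of a path in $\cA$. Moreover,
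\begin{equation}\label{key2}
\E\Big[\exp\Big\{\frac sK\sum_{n\ge\tau}a_n\Big\}\Bigm|\cF_\tau\Big]\le e^{2s/\kappa},\qquad 0\le s\le\kappa/2 .
\end{equation}
\end{lemma}

\begin{corollary}\label{slab}
Before leaving $\Lambda_k$ the orbit visits a.s.\ finitely many sites. Their number exceeds $k^3$ with probability at most $Ce^{-ck}$.
\end{corollary}
\begin{proof}
Under $\Q_x$, $x\in\Lambda_k$, only the blocks with $|i|\le2k+1$ can meet $\Lambda_k$. So for a suitable $C$ the set $\cA=\{M_0(\Lambda_k)\le Ck\}$ satisfies $\Q_x(\cA)\ge1/2$. A finite $S\subset\Lambda_k$ has at least $|S|/(2k+1)$ sites on one level. Hence $\cp_\cA(S)\ge c|S|/k$ by \eqref{palm}. Now apply \eqref{key2}.
\end{proof}

In dimension three we need a smaller $K$ than the one given by $M_0$. On $\cE$, let $R$ be the number of distinct sites visited from the last negative cut time up to time $0$. Define the non-decreasing function
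\begin{equation}\label{b}
b_j:=1+\E[\min(G_j,\log R);\cE].
\end{equation}

\begin{lemma}\label{mult}
a) For each large $j$ there is $r$ such that $r+j\rho_r\le Cjb_j/G_j$.

b) For each $\zeta>0$ there are $r\geq0$ and $\alpha>0$ such that $\alpha g_j\le\zeta$ for all large $j$, and the sets
\[
\cN_a:=\{M_r(\Lambda_{2^i})\le\alpha2^i\text{ for all }i\ge a\}
\]
satisfy $\lim_{a\to\infty}\sup_x\Q_x(\cN_a^c)=0$.
\end{lemma}

The next lemma says that a new piece of the range adds capacity, provided that the capacity of the older part is not too large.

\begin{lemma}\label{hit}
There are $\delta,c>0$ such that the following holds for all large integers $j$. Let $A$ consist of one site on each of $j$ consecutive levels. Let $S$ be a finite set with $h(y)\ge h(x)+j$ for $x\in A$, $y\in S$. Suppose that shift invariant sets $\cA,\cN$ satisfy
\[
\min_{x\in A}\Q_x(\cA)\ge\frac9{10},\qquad\sup_y\Q_y(\cN^c)\le\delta,\qquad g_j\cp_\cN(S)\le\delta j .
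\]
Then $\cG(\cA,\text{ the path meets }A\text{ and avoids }S)\ge cj/G_j$.
\end{lemma}

\subsubsection{Upstream excursions}

The three lemmas lead to our main estimate.

\begin{proposition}\label{up}
For each $s>0$ there is $a_0$ such that, for all integers $a'>a\ge a_0$,
\[
\P\big(T(-2^{a'})<T(2^a)\big)\le\exp\Big\{-s\sum_{a<i\le a'}\frac1{b_{2^i}}\Big\}.
\]
\end{proposition}

At first we know only that $b_{2^i}\le Ci$, and the proposition gives logarithmic decay. This is enough to show that $\log R$ is integrable. Then $b_j$ is bounded, and a second application gives decay faster than any power. This is how Theorem \ref{blocks} is proved in Section \ref{pblocks}.

\subsection{Proof of Lemma \ref{key}}\label{pkey}

Call $n\ge1$ a \emph{departure} if $Z_n\in\Lambda\setminus S_n$, the time $n$ is marked, $\cE$ holds, and $Z_l\notin S_{n+1}$ for all $l>n$. At a departure put $\gamma^+=(Z_{n+l})_{l\ge0}$ and
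\[
w_n:=\pi\big(\gamma^+,\{\gamma^-:\ (\gamma^-,\gamma^+)\in\cA,\ \gamma^-\text{ avoids }S_n\}\big).
\]
Otherwise put $w_n:=0$. Let $z\notin S$. Using \eqref{mt} at the last visit to $z$, we get
\[
\cp_\cA(S\cup\{z\})-\cp_\cA(S)=\P_z\big(\cA\cap\cE,\ Z_l\notin S\text{ for }l<0,\ Z_l\notin S\cup\{z\}\text{ for }l>0\big).
\]
Together with Lemma \ref{fresh}, this gives the identity
\begin{equation}\label{comp}
\E[w_n\mid\cF_n]=\kappa a_n .
\end{equation}

Let $L$ be the event that $w_n>0$ for some $n\in[\tau,\tau')$, and let $n_0$ be the first such time. There is a path $\gamma\in\cA$ with the future $(Z_{n_0+l})_{l\ge0}$. Departures take place at distinct sites. Suppose that $n$ is a departure and that $[n_0,n)$ contains at least $r$ others. Then the last $r$ distinct sites visited by $\gamma$ before time $n-n_0$ belong to $S_n$, and so $w_n\le W_r(\Theta_{n-n_0}\gamma)$. For the first $r$ departures we use $w_n\le1$. Since $M_r(\Lambda)\le K$ for the path $\gamma$, we obtain
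\[
\sum_{\tau\le n<\tau'}w_n\le K\ind_L .
\]
This and \eqref{comp} prove \eqref{key1}.

The variables $a_n$ are non-negative and adapted, and
\[
\Big(\sum_{n\ge\tau}a_n\Big)^q\le q\sum_{n\ge\tau}a_n\Big(\sum_{l\ge n}a_l\Big)^{q-1}.
\]
By \eqref{key1} and induction, the $q$-th conditional moment of $\sum_{n\ge\tau}a_n$ is at most $q!(K/\kappa)^q$. So the left hand side of \eqref{key2} is at most $(1-s/\kappa)^{-1}\le e^{2s/\kappa}$.\qed

\subsection{Proof of Lemma \ref{mult}}

a) Take $r=\lceil j/G_j\rceil$ and $n=j/G_j^2$. By Lemma \ref{four}, for large $j$ we have $n\ge1$ and
\[
G_n\ge\max\{1,\ G_j-C(1+\log G_j)\}\ge cG_j .
\]
Let $Z,\tilde Z$ be two marked orbits of law $\P$ that share the future $(Z_l)_{l\ge0}$ and are conditionally independent given it. Then $\rho_r$ is the probability that $\cE$ holds and that the past of $\tilde Z$ avoids the last $r$ distinct sites of the past of $Z$.

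We work on $\cE$. Let $x,\tilde x$ be the positions at the last negative cut times. Then $|x|\le R$ and $|\tilde x|\le\tilde R$, where $\tilde R$ is the variable $R$ for $\tilde Z$. Condition on both orbits from these times onwards. The earlier blocks form two independent i.i.d.\ sequences. Retain those cut points $y$ of $Z$ for which $h(x-y)$ lies between $0$ and an independent exponential variable of mean $n$. Do the same, independently, for $\tilde Z$.

The number $J$ of common retained points has the conditional mean $\sum_yU_n(x-y)U_n(\tilde x-y)$. At the highest common point both sequences start afresh. So this mean also equals $G_n$ times the conditional probability of $\{J>0\}$. By \eqref{pot}, the conditional probability of $\{J=0\}$ is
\[
\frac1{2G_n}\sum_y\big(U_n(x-y)-U_n(\tilde x-y)\big)^2\le C\,\frac{\log R+\log\tilde R}{G_j}.
\]
As it is also at most $1$, we get $\P(\cE,J=0)\le Cb_j/G_j$.

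The blocks between the retained points of $Z$ have at most $Cn$ steps on average. So they have more than $r/2$ steps with probability at most $Cn/r\le C/G_j$. Finally, since $G_j\le C\log(2j)$,
\[
\P(\cE,R>r/2)\le\frac{b_j}{\min\{G_j,\log(r/2)\}}\le\frac{Cb_j}{G_j}.
\]
Outside these three events, the past of $\tilde Z$ meets one of the last $r$ sites of $Z$. Hence $\rho_r\le Cb_j/G_j$, which proves a).

b) We choose $r$ and $\alpha>2\rho_r/c_0$ as follows. If $G_j$ is bounded, then $g_j\to0$, and we take $r=0$, $\alpha=3/c_0$. Otherwise $b_j/G_j\to0$ by dominated convergence, and $\inf_r\rho_r=0$ by a). Since $g_j\le C$, we can then take $\alpha$ so small that $\alpha g_j\le\zeta$ for all $j$.

By \eqref{kac}, the sum of $W_r\circ\Theta_n$ over a block has the mean $\rho_r/c_0$. Under $\Q_{le_1}$ only the blocks with $|i|\le k+|l|+1$ can meet $\Lambda_k$. By the ergodic theorem, $\limsup_kM_r(\Lambda_k)/k\le2\rho_r/c_0$ a.s. Therefore $\Q_{le_1}(\cN_a^c)\to0$ for each $l$. By \eqref{swap} and \eqref{gap},
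\[
\sup_x\Q_x(\cN_a^c)\le\omega_L+\sum_{0\le l<L}\Q_{le_1}(\cN_a^c).
\]
Let $a\to\infty$ and then $L\to\infty$.\qed

\subsection{Proof of Lemma \ref{hit}}

Let $Y_l(x):=\{y:l/3\le h(y-x)\le2l/3\}$. Call a cut point $x$ \emph{regular} if $Y_l(x)$ contains at least $c_1l$ cut points for every $l\ge l_0$. By the law of large numbers we can fix $c_1,l_0$ so that $\Q_x(x\text{ is regular})\ge9/10$.

Let $x\in A$ and $j\ge l_0$. The set $S$ lies above $Y_j(x)$. By the renewal property,
\[
\Q_x(x\text{ is regular, the path meets }S)\le\frac1{c_1j}\sum_{y\in Y_j(x)}U(y-x)\,\big(\delta+H(y)\big),
\]
where $H(y):=\Q_y(\cN,\text{ the path meets }S)\le1$. The sum of $U$ over a level is at most $1$. By \eqref{palm}, that of $H$ is at most $\cp_\cN(S)/c_0$. By the Cauchy--Schwarz inequality, the right hand side is at most
\[
\frac\delta{c_1}+\frac1{c_1j}\Big(\frac{g_j\,j\cp_\cN(S)}{c_0}\Big)^{1/2}\le C\sqrt\delta .
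\]
Fix $\delta\in(0,1)$ so that this is at most $1/10$. Let $J$ be the number of regular cut points in $A$. By \eqref{palm},
\begin{equation}\label{first}
\int J\,\ind\{\cA,\text{ the path avoids }S\}\,d\cG\ge c_0j/2 .
\end{equation}

Suppose that $x,x'\in A$ and $l=h(x'-x)\ge l_0$. Then
\[
\Q_x(x\text{ is regular},\ x'\text{ is a cut point})\le\frac1{c_1l}\sum_{y\in Y_l(x)}U(y-x)U(x'-y)\le\frac{g_l}{c_1l}.
\]
For given $x$ and $l$ there is at most one such $x'$. Moreover, $\sum_{l\le j}g_l/l\le C\sum_{h(y)\le j}U(y)^2\le CG_j$. Thus $\int J^2d\cG\le CjG_j$. This bound, \eqref{first} and the Cauchy--Schwarz inequality prove the lemma.\qed

\subsection{Proof of Proposition \ref{up}}

\emph{One stage.} Let $\cN$ be shift invariant, with $\sup_y\Q_y(\cN^c)\le\delta$. For $k\ge1$ and large $j$ put
\[
T'=T(-k-3j),\qquad O=\{g_j\cp_\cN(S_{T'})\le\delta j\}.
\]
We claim that on $\{T(-k)<\infty\}$
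\begin{equation}\label{stage}
\E\Big[\ind_{\{T'<\infty\}}\exp\Big\{\frac{c_2}{b_j}\ind_O\Big\}\Bigm|\cF_{T(-k)}\Big]\le1,
\end{equation}
where $c_2>0$ does not depend on $k,j,\cN$.

Let $\Lambda=\{-k-2j\le h\le-k\}$ and take $r$ from Lemma \ref{mult} a). By \eqref{kac}, for $x\in\Lambda$ we have $\Q_x[M_r(\Lambda)]\le r+Cj\rho_r\le Cjb_j/G_j$. Let $\cA$ consist of the paths that satisfy $M_r(\Lambda)\le K$ and do not visit level $-k-3j$ after a visit to $\Lambda$. The second requirement is met if there is a cut level in $(-k-3j,-k-2j)$. By Markov's inequality and \eqref{gap}, we can choose $K=Cjb_j/G_j$ so that $\Q_x(\cA)\ge9/10$ for all $x\in\Lambda$.

Apply Lemma \ref{key} with $\tau=T(-k)$ and $\tau'=T(-k-2j-1)$. On $L$ we have $T'=\infty$. On $\{T'<\infty\}\cap O$, let $A$ consist of the first visited site on each of the levels $-k-2j,\dots,-k-j-1$, and let $S=S_{\tau'}\setminus\Lambda$. Then $S\subset\{h>-k\}$. If a path meets $A$ and avoids $S$, then the first of the sites $Z_0,Z_1,\dots$ that lies on it belongs to $\Lambda$, and is visited at a time in $[\tau,\tau')$. So Lemma \ref{hit} gives $\sum_{\tau\le n<\tau'}a_n\ge cj/G_j$. By \eqref{key1},
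\[
\P(T'=\infty\mid\cF_\tau)\ge\frac c{b_j}\,\P(T'<\infty,\,O\mid\cF_\tau).
\]
Since $b_j\ge1$, we have $1+c/b_j\ge e^{c_2/b_j}$ for some $c_2>0$, and \eqref{stage} follows.

\emph{Iteration.} Fix an integer $q\ge4s/c_2$. Choose $\zeta>0$ so small that $\beta:=48q\zeta/\delta$ satisfies
\begin{equation}\label{beta}
\beta\le\kappa/4,\qquad \beta c_2q\le\kappa/2 .
\end{equation}
Take $\alpha$ and $\cN=\cN_a$ from Lemma \ref{mult} b), and put
\[
j_i=\lfloor2^{i-1}/(3q)\rfloor,\qquad\lambda_i=c_2q/b_{2^i}.
\]
Choose $a_0$ so large that, for $i>a\ge a_0$, the bound \eqref{stage} applies to $j_i$ and $\cN_a$, and
\[
\alpha g_{j_i}\le\zeta,\qquad g_{j_i}\le\delta j_i/2,\qquad 2^i\le12qj_i .
\]
Let $T_a=1$ and $T_i=T(-2^i)\wedge T(2^a)$ for $i>a$. Define
\[
K_i=\cp_\cN(S_{T_i}),\qquad Y_i=\frac{K_i-K_{i-1}}{\alpha2^i},\qquad I_i=\ind\{g_{j_i}K_i>\delta j_i\}.
\]
Unless stated otherwise, the sums below run over $a<i\le a'$. Let $\Omega'=\{T(-2^{a'})<T(2^a)\}$.

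Between the levels $-2^{i-1}$ and $-2^i$ there are $q$ consecutive stages with $j=j_i$. On $\Omega'\cap\{I_i=0\}$ the event $O$ holds for each of them. Successive conditioning in \eqref{stage} gives
\begin{equation}\label{it1}
\E\Big[\ind_{\Omega'}\exp\Big\{\sum\lambda_i(1-I_i)\Big\}\Big]\le1 .
\end{equation}
Since $K_a\le1$,
\[
I_i\le\frac{2g_{j_i}(K_i-K_a)}{\delta j_i}\le\frac\beta2\sum_{a<l\le i}2^{l-i}Y_l .
\]
The sequence $\lambda_i$ is non-increasing, so $\sum\lambda_iI_i\le\beta\sum\lambda_iY_i$. Before time $T_i$ the orbit stays in $\Lambda_{2^i}$. Thus \eqref{key2} and \eqref{beta} yield $\E[e^{\beta\lambda_iY_i}\mid\cF_{T_{i-1}}]\le e^{\lambda_i/2}$, and therefore
\begin{equation}\label{it2}
\E\exp\Big\{\sum\lambda_iI_i\Big\}\le\exp\Big\{\frac12\sum\lambda_i\Big\}.
\end{equation}
By the Cauchy--Schwarz inequality, \eqref{it1} and \eqref{it2} give $\P(\Omega')\,e^{\sum\lambda_i/2}\le e^{\sum\lambda_i/4}$. As $\lambda_i/4\ge s/b_{2^i}$, the proposition follows.\qed

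\subsection{Proof of Theorem \ref{blocks}}\label{pblocks}

Put
\[
u(k):=\P(T(-k)<\infty),\qquad f(k):=\P\big(T(-k)<\infty,\ h(Z_n)<0\text{ for }0<n\le T(-k)\big).
\]

\emph{Distance to a regeneration.} We claim that for $l\ge0$ and $k\ge1$
\begin{equation}\label{reg}
\P\big(T(l+k^2+1)<\infty,\text{ no regeneration has its level in }(l,l+k^2]\big)\le(1-\kappa p)^k+\frac{f(k)}p .
\end{equation}
Let $D_k=\{T(k)<\infty,\ h(Z_n)>0\text{ for }0<n\le T(k)\}$, so that $D\subset D_k$. Almost every orbit in $D_k\setminus D$ returns to level $0$. Indeed, otherwise it stays in a slab by Lemma \ref{ren} a), and is bounded by Corollary \ref{slab}. But bounded orbits return a.s.\ to their initial cell, by the Poincar\'e recurrence theorem.

Split $D_k\setminus D$ according to the time $n$ of the last visit to level $k$ before this return. Shift each piece by $n$ and recentre it. The resulting events are contained in the one that defines $f(k)$. They are disjoint, since $-n$ is the last negative time spent on level $-k$. Hence $\P(D_k\setminus D)\le f(k)$.

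Now make a trial at each of the times $T(l+1+ik)$, $0\le i<k$. A trial is successful if its time is marked and the shifted orbit lies in $D_k$. The outcome is known at the time of the next trial. By Lemma \ref{fresh}, the conditional probability of a success is at least $\kappa p$. That of a success which is not a regeneration is at most $\kappa f(k)$. Summing over the first successful trial proves \eqref{reg}.

\emph{First application of Proposition \ref{up}.} By Lemma \ref{four} we have $b_{2^i}\le Ci$. With $s$ large enough we get
\[
\P\big(T(-2^{a'})<T(2^a)\big)\le C(a/a')^4,\qquad a'>a\ge a_0 .
\]
Taking $a=a_0$ gives $f(k)\le C(\log k)^{-4}$.

Next take $a=\lfloor\sqrt{a'}\rfloor$. If the orbit reaches level $-2^{a'}$ after time $T(2^a)$, then it has no regeneration below level $2^a$. By \eqref{reg} with $l=0$ and $k=\lfloor2^{a/2}\rfloor-1$, this has probability at most $Ca^{-4}$. Consequently
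\[
u(k)\le C(\log k)^{-2}.
\]
In particular the forward orbit has its levels bounded below, a.s. Outside $\cE$ they are also bounded above, by Lemma \ref{ren} a). Corollary \ref{slab} now gives the first assertion of the theorem.

The same estimates hold for the reversed orbit. So on $\cE$, up to an event of probability $C(\log k)^{-2}$, all of the following occur:
\begin{itemize}
\item the forward orbit stays above level $-k$, and the reversed one stays below level $k$;
\item the reversed orbit has a regeneration on a level in $[-k-k^2,-k)$;
\item the reversed orbit visits at most $8k^6$ sites before leaving $\Lambda_{2k^2}$.
\end{itemize}
Such a regeneration is a negative cut time, and so $R\le8k^6$. We have shown that $\P(\cE,R>8k^6)\le C(\log k)^{-2}$. Therefore $\E[\log R;\cE]<\infty$, and $\sup_jb_j<\infty$ by \eqref{b}.

\emph{Second application of Proposition \ref{up}.} Since $b_j$ is bounded and $s$ is arbitrary, $f(k)$ decays faster than any power of $k$. Under $\Q$ the forward orbit has the law $\P(\cdot\mid D)$, and $\tau_1$ is its first regeneration. By \eqref{reg} with $l=0$, and Corollary \ref{slab} for $\Lambda_{k^2}$,
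\[
\Q(N>k^6)\le C\big(e^{-ck}+f(k)\big).
\]
Hence $N$ has all moments.\qed

\section{Proof of Proposition \ref{gauss}}\label{s5}

a) We begin with an extension property. Let $w$ be a smooth vector function on a smooth embedded arc, with compact support in $B$. We claim that $w$ is the restriction of $\dv\psi$ to the arc, for some $\psi$ as in the proposition. Since $d\ge3$, there are smooth functions $y_1,y_2$ that vanish on the arc and have orthonormal gradients $n_1,n_2$ there. Write $w=w_1+w_2$ with $w_i\perp n_i$. Extend these vectors smoothly, with $w_i$ compactly supported in $B$, and set
\[
\psi=\sum_{i=1}^2y_i\,(w_i\otimes n_i-n_i\otimes w_i).
\]
On the arc we have $\dv\psi=w$, as claimed.

Fix $x_-\in\Gamma_-$ and $x_+\in\Gamma_+$. Join them through $B$ by a smooth embedded arc $\gamma(t)$ that solves $\dot\gamma=V_0(\gamma)$ near both ends. By the extension property, $\gamma$ is a trajectory of $V_0+\phi_0$ for some $\phi_0$ in the Cameron--Martin space. Let $\mathcal X(x,\xi)$ be the point at which the trajectory of $V_0+\xi$, started at $x\in\partial B$, first leaves $\bar B$. By transversality it is well defined for $x$ near $x_-$ and $\xi$ near $\phi_0$ in $C^1$. It is differentiable in $\xi$ along any finite dimensional space, and the derivative is continuous in $(x,\xi)$.

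To first order, a perturbation $\phi$ of the field moves the end of $\gamma$ by $\int J(t)\phi(\gamma(t))\,dt$, where the matrices $J(t)$ are invertible. By the extension property this vector can be arbitrary. So there are orthonormal Cameron--Martin vectors $\phi_1,\dots,\phi_{d-1}$ along which the derivative of $\mathcal X$ at $(x_-,\phi_0)$ is invertible. Write
\[
\xi_0=\xi'+\sum_is_i\phi_i,\qquad\phi_0=\phi'+\sum_is_i^0\phi_i ,
\]
where $s$ is a standard Gaussian vector independent of $\xi'$, and $\phi'$ is orthogonal to the $\phi_i$. Then $\phi'$ belongs to the support of the law of $\xi'$.

Apply the inverse function theorem with parameters. For all $(x,\xi')$ near $(x_-,\phi')$, the map $s\mapsto\mathcal X$ sends a fixed neighbourhood of $s^0$ diffeomorphically, with a bounded Jacobian, onto a set that contains a fixed neighbourhood of $x_+$ in $\partial B$. So for $x$ near $x_-$ the law of $\mathcal X(x,\xi_0)$ dominates a fixed multiple of the surface measure near $x_+$. By the compactness of $\Gamma_-\times\Gamma_+$, the law of the first exit point from $\bar B$ dominates a fixed multiple of the surface measure on $\Gamma_+$, for every starting point in $\Gamma_-$.

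Outside $\bar B$ the field in the cell equals $V_0$. Every entrance leads to $\Gamma_-$. A set of exits $A\subset\Sigma$ is reached from a subset of $\Gamma_+$ that carries the flux $\Phi m(A)$, and so has area at least $c\,m(A)$. Therefore $\P(F_0\sigma\in A)\ge\kappa m(A)$, with $\kappa>0$ independent of $\sigma$ and $A$.

b) Since $d\ge3$, there are $2d$ pairwise disjoint lines, two parallel to each coordinate axis, that pass within the distance $1/10$ of the centre of $\Box$. Give the two lines of each pair opposite signs. Take $\rho$ so small that the cylinders of radius $2\rho$ around the lines are disjoint.

Near a line parallel to $e_j$ use the coordinates $(x_j,y)$, where $y\perp e_j$ is measured from the line. Let $g(y)\ge0$ be smooth and positive exactly for $|y|<\rho$. Let $w(y)\perp e_j$ be smooth, supported in $\{|y|<2\rho\}$, and equal to $y$ for $|y|\le\rho$. With $a(x_j)=\sin^2\pi x_j$ and the sign of the line, consider the field
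\[
\pm\Big[\big(g(y)+a(x_j)\dv w(y)\big)e_j-a'(x_j)\,w(y)\Big].
\]
It is smooth, divergence free and periodic in $x_j$. Its normal component on the faces $x_j=0$ and $x_j=1$ is $\pm g$. Let $V_0$ be the periodic extension of the sum of these $2d$ fields. The integrals of the functions $g$ are arbitrary positive numbers. So any mean $v$ can be obtained, and $\Delta$ takes all $2d$ values.

In $\{|y|\le\rho,\ 0<x_j<1\}$ the axial velocity does not vanish, and $|y|$ does not increase as $x_j$ moves from either face towards $1/2$. Hence a trajectory followed forwards from an entrance, or backwards from an exit, stays in $\{|y|\le\rho\}$ until it meets $\bar B$. On $\partial B\cap\{|y|\le\rho\}$ the axial speed is bounded below uniformly in $\rho$, while the lateral one is $O(\rho)$. For small $\rho$ the field is therefore transversal to $\partial B$ there. We take for $\Gamma_-$ the union of the upstream parts of these sets, and for $\Gamma_+$ the union of the downstream parts.\qed

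\end{document}
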